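# A short proof of the Blanchard–Dykema embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard and Dykema proved that expectation-preserving inclusions of C\*-algebras induce an inclusion of their reduced amalgamated free products. We give a one-page proof of this theorem in full generality, using only the definition of the free product and elementary facts about C\*-algebras. There is an evident surjection from the algebra generated by the smaller factors onto their reduced free product. We show, by induction on word length, that its kernel annihilates every summand of the larger Fock module.

## 1. Introduction

A conditional expectation $\phi:A\to B$ is called *nondegenerate* if the GNS representation of $A$ on the Hilbert $B$-module $L^2(A,\phi)$ is faithful. The following is the main theorem of [1].

**Theorem 1** (Blanchard–Dykema [1, Theorem 1.3]). *Let $B\subseteq\tilde B$ be a not necessarily unital inclusion of unital C\*-algebras. For each $i$ in a set $I$, let*

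$$
\begin{matrix}
1_{\tilde A_i}\in&\tilde B&\subseteq&\tilde A_i\\
&\cup&&\cup\\
1_{A_i}\in&B&\subseteq&A_i
\end{matrix}
$$

*be inclusions of C\*-algebras, and let $\tilde\phi_i:\tilde A_i\to\tilde B$ be a conditional expectation with $\tilde\phi_i(A_i)\subseteq B$. Assume that $\tilde\phi_i$ and $\phi_i=\tilde\phi_i|_{A_i}$ are nondegenerate. Let*

$$(A,\phi)=\mathop{\ast}_{i\in I}(A_i,\phi_i),\qquad(\tilde A,\tilde\phi)=\mathop{\ast}_{i\in I}(\tilde A_i,\tilde\phi_i)$$

*be the reduced amalgamated free products over $B$ and $\tilde B$. Then there is a unique $\ast$-homomorphism $\kappa:A\to\tilde A$ extending the inclusions $A_i\subseteq\tilde A_i$, and it is injective.*

The theorem is easy when $\tilde\phi$ is faithful. The difficulty in general is that nondegeneracy does not pass to subalgebras. Freeness of the $A_i$ in some ambient algebra is not enough to produce $\kappa$ [5, 1.4].

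### Earlier proofs

- **Blanchard and Dykema** [1] reduce to a unital inclusion and tensor the larger Fock module with a representation of $\tilde B$, so that orthogonal complements exist. They decompose the resulting Hilbert space into invariant subspaces. They then identify all but one of these with representations induced from the factors, for which they first build an explicit model.
- **Brown and Ozawa** [2, §4.8] use a completely isometric realization of the free product in a corner of a Toeplitz–Pimsner algebra [2, Theorem 4.8.2]. This route relies on the gauge-invariant uniqueness theorem [2, Theorem 4.6.18].
- **Hasegawa** [7] gives a short deduction from the universal property of an ambient "Bass–Serre" C\*-algebra. He proves that property by identifying the ambient algebra with a Cuntz–Pimsner algebra, again using gauge-invariant uniqueness.
- **Gao and Kunnawalkam Elayavalli** [6, Corollary 1.2] prove a strong convergence theorem which yields the embedding when applied to constant sequences. It uses both of the results from [2] just mentioned. Pisier's earlier approach to strong convergence [9] rests instead on the Khintchine inequalities of Ricard and Xu [10].

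### What is new

The contribution of this note is the proof in §3, and specifically its Step 3. The earlier proofs analyze the representation of the $A_i$ on the larger Fock module, or an auxiliary algebra containing them. We examine only the ideal that has to vanish. Once this ideal kills one summand of the Fock module, a one-line identity shows that it kills the next.

The proof needs no passage to Hilbert spaces, induced representations, Pimsner algebras, gauge actions or Khintchine inequalities. Non-unital inclusions and infinite index sets need no separate treatment. No result about free products is quoted beyond their construction.

Two ingredients are borrowed. Steps 1 and 2 are the easy observations that also appear in [1], and we prove both. Testing a positive element on Fock summands in order of length is an idea from Dykema's proof that free products of faithful states are faithful [4].

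Section 4 shows that the same argument gives the von Neumann algebra version, and includes a short derivation of the theorem on completely positive maps. It is not needed for Theorem 1.

## 2. The definition of the free product

We recall Voiculescu's construction [11]. Put $A_i^\circ=\ker\phi_i$ and $E_i=L^2(A_i,\phi_i)=\xi_iB\oplus E_i^\circ$. Let $W$ be the set of finite strings $w=i_1\cdots i_n$ of indices with consecutive entries distinct, including the empty string. The Fock module is

$$F=\bigoplus_{w\in W}F_w,\qquad F_\emptyset=\xi B,\qquad F_{i_1\cdots i_n}=E_{i_1}^\circ\otimes_B\cdots\otimes_BE_{i_n}^\circ .$$

Write $P_w$ for the projection onto $F_w$. If $v\in W$ does not begin with $i$, then $F_v\oplus F_{iv}\cong E_i\otimes_BF_v$, and $A_i$ acts on this module through the first tensor factor. This defines the action of $A_i$ on all of $F$. In particular, whenever $v$ does not begin with $i$:

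> **(F1)** $P_v+P_{iv}$ commutes with $A_i$.
>
> **(F2)** $A_i^\circ$ maps $F_v$ into $F_{iv}$.

The reduced free product $A$ is the C\*-algebra generated by these actions, and $\phi(x)=\langle\xi,x\xi\rangle$.

A *reduced word of type* $i_1\cdots i_n\in W$, where $n\geq1$, is a product $a_1\cdots a_n$ with $a_k\in A_{i_k}^\circ$. The algebraic free product of the $A_i$ over $B$ is spanned by $B$ and the reduced words. A reduced word sends $\xi$ to $a_1\xi_{i_1}\otimes\cdots\otimes a_n\xi_{i_n}$. Hence $\phi$ vanishes on reduced words, and $A\xi$ is dense in $F$.

The same construction for the $\tilde A_i$ gives $\tilde F$, $\tilde\xi$, $\tilde A$ and $\tilde\phi$. **From now on, $P_w$ denotes the projection of the larger module $\tilde F$ onto $\tilde F_w$.** Since $A_i\subseteq\tilde A_i$ and $A_i^\circ\subseteq\tilde A_i^\circ$, properties (F1) and (F2) hold for the action of $A_i$ on $\tilde F$.

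## 3. Proof of Theorem 1

Let $C_0\subseteq\tilde A$ be the $\ast$-algebra generated by the $A_i$, and let $C$ be its norm closure.

**Step 1: the surjection $q:C\to A$.** For $x$ in the algebraic free product of the $A_i$ over $B$, let $\sigma(x)\in A$ and $\tilde\sigma(x)\in C_0$ be its two images. We have $\phi\sigma=\tilde\phi\tilde\sigma$, since both maps fix $B$ and kill reduced words. Evaluating at $d^*d$ gives $\|\sigma(d)\xi\|=\|\tilde\sigma(d)\tilde\xi\|$ for every $d$. Therefore

$$\|\sigma(x)\sigma(d)\xi\|=\|\tilde\sigma(x)\tilde\sigma(d)\tilde\xi\|\le\|\tilde\sigma(x)\|\,\|\sigma(d)\xi\|.$$

The vectors $\sigma(d)\xi$ are dense in $F$, so $\tilde\sigma(x)\mapsto\sigma(x)$ extends to a surjective $\ast$-homomorphism $q:C\to A$. It is the identity on each $A_i$, and

$$\|c\tilde\xi\|=\|q(c)\xi\|\qquad(c\in C).\tag{1}$$

It suffices to prove that the ideal $J=\ker q$ is zero. Then $\kappa=q^{-1}$ is the required embedding, and it is unique because the $A_i$ generate $A$.

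**Step 2: the $A_i$-part of an element.** Fix $i\in I$. Let $Z$ be the set of reduced words in the algebras $A_j$ whose type neither begins nor ends with $i$. By splitting off initial and final letters of index $i$ from reduced words, we can write each $x\in C_0$ as a finite sum

$$x=a+\sum_kc_kz_kd_k,\qquad a,c_k,d_k\in A_i,\quad z_k\in Z.\tag{2}$$

Let $z\in Z$ have type $u$, and let $w$ be empty or begin with $i$. By (F2), $z$ maps $\tilde F_w$ into $\tilde F_{uw}$, and $uw$ begins with an index other than $i$. Thus

$$P_{w'}zP_w=0\quad\text{if each of $w,w'$ is empty or begins with $i$.}\tag{3}$$

By (F1) and (3), the projection $e=P_\emptyset+P_i$ satisfies $exe=ae$. For $d\in A_i$ we have $ed\tilde\xi=d\tilde\xi$, so (1) gives

$$\|ad\xi\|=\|ad\tilde\xi\|=\|exd\tilde\xi\|\le\|xd\tilde\xi\|=\|q(x)d\xi\|\le\|q(x)\|\,\|d\xi\|.$$

Since $A_i$ acts faithfully on $\overline{A_i\xi}=L^2(A_i,\phi_i)$, it follows that

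$$\|a\|\le\|q(x)\|.\tag{4}$$

**Step 3: $JP_w=0$ for every $w\in W$.** We use induction on the length of $w$. By (1), $J$ kills $\tilde\xi$, and hence kills $\tilde F_\emptyset=\tilde\xi\tilde B$.

Now let $w=iv$, and suppose that $JP_v=0$. Put $Q=P_v+P_w$, and take a positive element $y\in J$. For $c,d\in A_i$ we have $ycP_v=0$ and $P_vdy=0$, because $J$ is a self-adjoint ideal of $C$. So (F1) and (3) give, for every $z\in Z$,

$$yQ\,(czd)\,Qy\;=\;yc\,(QzQ)\,dy\;=\;yc\,(P_wzP_w)\,dy\;=\;0.\tag{5}$$

For $x$ as in (2), this shows that $yQxQy=yQaQy$. By (4),

$$\|yQxQy\|\le\|y\|^2\,\|q(x)\|.$$

This inequality extends by continuity to all $x\in C$. Taking $x=y$ gives $yQyQy=0$, so $(QyQ)^3=0$. Since $y\geq0$, we get $QyQ=0$ and then $yQ=0$. The ideal $J$ is spanned by its positive elements, so $JP_w=0$. This completes the induction.

The submodules $\tilde F_w$ span a dense subspace of $\tilde F$. Hence $J=0$. ∎

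## 4. Two complements

### Von Neumann algebras

Suppose that all the inclusions in Theorem 1 are inclusions of von Neumann algebras, and that the $\tilde\phi_i$ are normal. Represent $\tilde B$ faithfully, normally and unitally on a Hilbert space $H$, and put $H_0=1_BH$. The von Neumann algebra free products $M$ and $\tilde M$ are the $\sigma$-weak closures of $A$ on $F\otimes_BH_0$ and of $\tilde A$ on $\tilde F\otimes_{\tilde B}H$.

**Theorem 2** ([1, Theorem 3.7]). *The map $\kappa$ extends uniquely to a normal $\ast$-homomorphism $M\to\tilde M$, and this extension is injective.*

*Proof.* Let $N\subseteq\tilde M$ be the $\sigma$-weak closure of $C$, and write $P_w$ for $P_w\otimes1$. Since $\tilde\phi=\phi q$ on $C$, the map $q(c)\xi\otimes h\mapsto c\tilde\xi\otimes h$ identifies $F\otimes_BH_0$ with an $N$-invariant subspace $K$. Restriction to $K$ extends $q$ to a normal surjection $N\to M$. We must show that its kernel $J$ is zero.

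We have $JP_\emptyset=0$, because $J=J1_B$ and $1_B(\tilde\xi\otimes H)\subseteq K$.

For the inductive step, note that $A_i$ acts faithfully and normally on $E_i\otimes_BH_0$. This subspace lies in $K$ and in the range of $e$. Since $exe=ae$, compression to it defines a normal map $\Phi:N\to A_i$ such that $\Phi(J)=0$ and $\Phi(x)=a$ for $x$ as in (2). With $y$ and $Q$ as in Step 3, identity (5) gives

$$yQxQy=yQ\Phi(x)Qy$$

for $x\in C_0$, and hence for $x\in N$ by normality. Take $x=y$ and conclude as before. ∎

### Completely positive maps

**Theorem 3** ([1, Theorem 2.2]). *Let $(A,\phi)=\ast_i(A_i,\phi_i)$ and $(D,\psi)=\ast_i(D_i,\psi_i)$ be reduced free products over $B$, with all $\phi_i$ and $\psi_i$ nondegenerate. Let $\theta_i:A_i\to D_i$ be unital completely positive $B$-bimodule maps with $\psi_i\theta_i=\phi_i$. Then there is a unital completely positive map $\theta:A\to D$ extending the $\theta_i$, such that $\psi\theta=\phi$ and*

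$$\theta(a_1\cdots a_n)=\theta_{i_1}(a_1)\cdots\theta_{i_n}(a_n)$$

*for every reduced word of type $i_1\cdots i_n$.*

*Proof.* We follow the dilation argument of Choda [3] and [1]. In this proof $E_i=L^2(D_i,\psi_i)$, and $F$ is the Fock module of $D$.

Kasparov's Stinespring theorem [8, Theorem 5.6] provides a Hilbert $B$-module $\tilde E_i=E_i\oplus E_i^\perp$ and a unital representation $\sigma_i:A_i\to\mathcal L(\tilde E_i)$ whose compression to $E_i$ is $\theta_i$. As $\theta_i$ is the identity on $B$, the submodule $E_i$ reduces $\sigma_i(B)$. Hence $\rho_i=\langle\xi_i,\,\cdot\,\xi_i\rangle$ is a conditional expectation of $\mathcal L(\tilde E_i)$ onto $\sigma_i(B)\cong B$, with GNS module $\tilde E_i$. Also $\rho_i\sigma_i=\phi_i$, so $\sigma_i$ is injective.

By Theorem 1, the $\sigma_i$ extend to a representation $\sigma$ of $A$ on the Fock module $\tilde F$ of the $\tilde E_i$. We have $\tilde F_w=F_w\oplus F_w^\perp$ for every $w$. Let $\theta$ be the compression of $\sigma$ to $F$, and let $R_i$ be the direct sum of the $F_w^\perp$ over all $w$ beginning with $i$. For $v$ not beginning with $i$, both $E_i^\perp\otimes_BF_v$ and $\tilde E_i^\circ\otimes_BF_v^\perp$ lie in $F_{iv}^\perp$. Therefore

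$$(\sigma(a)-\theta_i(a))F\subseteq R_i\quad(a\in A_i),\qquad\sigma(A_i^\circ)R_j\subseteq R_i\quad(j\ne i).$$

The first inclusion shows that $\theta$ extends $\theta_i$. By induction on $n$, the two together give

$$\sigma(a_1\cdots a_n)\zeta-\theta_{i_1}(a_1)\cdots\theta_{i_n}(a_n)\zeta\in R_{i_1}$$

for every reduced word and every $\zeta\in F$. Since $R_{i_1}\perp F$, this is the product formula. It implies $\theta(A)\subseteq D$ and $\psi\theta=\phi$. ∎
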